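# Shell-shaped condensates with gravitational sag: an exact pendulum law and the frequency dip at the opening of the shell

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the small oscillations of a shell-shaped Bose–Einstein condensate in a uniform gravity $g$. For the Gross–Pitaevskii equation with contact interactions on a sphere of radius $R$, we prove that every mode with azimuthal number $m\ge1$ obeys $\omega^2>mg/R$, whatever the interaction strength. The bound extends to three-dimensional shells of any thickness. On the sphere, every open shell attains it in the Thomas–Fermi limit, and the sloshing frequency has its global minimum at the gravity that opens the shell. In thin-shell hydrodynamics, we prove that all frequencies decrease with $g$ before the opening and increase after it. We also derive a product rule that determines $g$ without knowledge of the equation of state, and show how dipolar interactions break the pendulum law.

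## 1. Introduction

Bubble traps [1] confine a Bose–Einstein condensate (BEC) near a closed surface. Without gravity, the collective modes of these shells are well studied, both for contact interactions [2–6] and for dipolar ones [7]. Gravity pulls the atoms down and eventually opens a hole at the top. Sun *et al* [4] estimated when this happens and showed that a weak gravity couples adjacent angular momenta; a recent survey [6] also treats this coupling perturbatively. Cassus *et al* [8] have measured the crossover from pendulum-like to sound-like motion in a partly filled ellipsoidal trap, and modelled its two ends.

The closest work is that of Arazo, Mayol and Guilleumas [9], who simulated one trap over a range of gravities. They found that the centre-of-mass frequencies decrease with $g$ while the condensate is a *full shell*, and increase once it is a *half shell*. There the sloshing frequency grows roughly as $\sqrt g$, like that of a pendulum. These are numerical observations on two modes. They leave open why an extended, compressible cloud should swing like a point mass, where the minimum lies and how deep it is, and what the other modes do.

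Here we answer these questions with proofs. Several tools are borrowed: positive comparison functions in the manner of Barta [10], the hydrodynamic and sum-rule methods of Stringari [11], the Wronskian form of a spectral determinant [12], and the tridiagonal form of Heun operators [13]. We also find that the hydrodynamic problem maps onto Rayleigh's equation for a stratified fluid [14]. Under this map, our pendulum mode corresponds to Inogamov's isobaric mode [15].

Section 2 sets up the models, and section 3 collects the properties of the ground states that we need. Section 4 treats the oscillations. Section 5 summarizes the results and their limits.

## 2. Theoretical framework

We consider $N$ bosons of mass $M$ with contact coupling $U\ge0$. The ground state solves the Gross–Pitaevskii equation (GPE)

$$L_-\psi=0,\qquad L_-=-\frac{\hbar^2}{2M}\nabla^2+V(r)+Mgz+U\psi^2-\mu. \tag{1}$$

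We use it in two settings. The first is three-dimensional, with any locally Lipschitz radial trap that grows superlinearly and at most polynomially. This includes the shifted harmonic trap of [9]. The second is the sphere $r=R$, which describes a shell whose radial motion is frozen. In both, $\psi$ is positive and unique [16], and hence axially symmetric.

We measure $\theta$ from the top and write $s=\cos\theta$ and $\rho=r\sin\theta$. A Bogoliubov mode with azimuthal number $m$ is a pair of real amplitudes $u,v$, each multiplied by $e^{im\varphi}$, such that

$$L_-u=\hbar\omega v,\qquad L_+v=\hbar\omega u,\qquad L_+=L_-+2U\psi^2. \tag{2}$$

We take $m\ge0$ and label the frequencies of each sector as $\omega_{mk}$, with $k=0,1,\dots$ in increasing order, so that $\omega_{00}=0$. The sloshing frequency is $\omega_x=\omega_{10}$, and the vertical one is $\omega_z=\omega_{01}$. For $m\ge1$ both $L_\pm$ are strictly positive, and

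$$\hbar^2\omega_{m0}^2=\min_u\frac{\langle u,L_-u\rangle}{\langle u,L_+^{-1}u\rangle}=\min_{u,v}\frac{\langle u,L_-u\rangle\langle v,L_+v\rangle}{\langle u,v\rangle^2}. \tag{3}$$

We will also use the ground-state representation. Let $L$ be $L_+$ or $L_-$ in a sector $m\ge1$. Suppose that $h>0$ off the $z$-axis and $Lh=Wh$ there, with $W\ge0$. Then

$$\langle F,LF\rangle\ \ge\ \int WF^2+\frac{\hbar^2}{2M}\int h^2\,|\nabla(F/h)|^2. \tag{4}$$

Integration by parts gives equality whenever the boundary terms vanish, in particular for $F$ compactly supported off the axis. Such functions are dense in the form domain, so Fatou's lemma gives (4) in general.

Our second model is the standard hydrodynamics of a thin shell. The areal density $n$ is an increasing function of

$$w=a-s,\qquad a=\mu/(MgR),$$

and vanishes where $w\le0$. The main examples are the polytropes $n\propto w_+^p$. The exponent is $p=1$ for frozen radial motion, and $p=3/2$ for a Thomas–Fermi (TF) radial profile in a harmonic well. Linearizing the continuity and Euler equations, the perturbation $f$ of the local chemical potential obeys, on the unit sphere,

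$$-\nabla\cdot(n\nabla f)=\lambda\,(\partial_an)\,f,\qquad \lambda=\omega^2R/g. \tag{5}$$

Modes have finite $\int n|\nabla f|^2$. In each sector this is a Sturm–Liouville problem, so its eigenvalues $\lambda_{mk}$ are simple and mode $k$ has $k$ nodes.

## 3. Ground states

### 3.1. Dipole–dipole interactions

At leading order in the thickness, a shell is locally a flat layer. The Fourier transform of the dipolar potential [17], evaluated along the normal, then multiplies the contact coupling by

$$G=1+\epsilon_{\rm dd}(3\cos^2\alpha-1),$$

where $\alpha$ is the angle between the normal and the dipoles. We adopt this local model with $0\le\epsilon_{\rm dd}<1$, so that $G>0$. Equation (5) then holds with $n\propto w_+^p/G$. Dipoles enter only in section 4.3.

### 3.2. Gravitational sag

In the hydrodynamic model the shell is full for $a>1$. For $|a|<1$ it is open, and it covers a fraction $b=(1+a)/2$ of the sphere. Following [9], we call any open shell a half shell.

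Let $\mu_0$ be the chemical potential at $g=0$. For a polytrope, $N\propto\int(\mu-MgRs)_+^p\,ds$, so the shell opens at

$$g_c=\frac{(p+1)^{1/p}\mu_0}{2MR},\qquad\text{and}\qquad b=(g_c/g)^{p/(p+1)}\quad\text{for }g>g_c. \tag{6}$$

At fixed $N$, $a$ decreases strictly with $g$. For $p\ge1$, $\mu$ does not increase with $g$, because at fixed $\mu$ the integral is even and convex in $g$.

The first lemma concerns the exact ground state.

**Lemma 1.** *For $g>0$, in either setting of (1), $\sigma=\partial_\theta\psi/(\psi\sin\theta)$ is positive off the axis. In the sector $m=1$,*

$$L_+\,\partial_\theta\psi=\frac{Mgr}{\sigma}\,\partial_\theta\psi. \tag{7}$$

*Proof.* Apply the rotation generator $z\partial_x-x\partial_z$ to (1). It commutes with $\nabla^2$ and $V$, and it maps $z$ to $-x$ and $\psi$ to $\cos\varphi\,\partial_\theta\psi$. Hence $L_+\partial_\theta\psi=Mg\rho\psi$ in the sector $m=1$. In that sector $L_+$ is a strictly positive Schrödinger operator, so its inverse maps positive amplitudes to positive ones. Thus $\partial_\theta\psi>0$, and (7) follows from $\rho=r\sin\theta$. ∎

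For the GPE on the sphere with $U>0$, we set $\mu_0=UN/(4\pi R^2)$ and $g_c=\mu_0/(MR)$, which is (6) for $p=1$. The TF limit is $\xi\to0$, where $\xi^2=\hbar^2/(MR^2\mu_0)$.

**Lemma 2.** *Consider the GPE on the sphere with $\xi$ small.*

*(a) Fix $g/g_c>1$, measure $\psi^2$ in units of $MgR/U$, and let $n_0=(a-s)_+$ with $a$ given by (6) for $p=1$. Put $\eta^2=\xi^2g_c/g$ and $\Delta=\eta^2\ln(1/\eta)$. Then, on the unit sphere,*

$$\eta^2\int|\nabla\psi|^2+\int(\psi^2-n_0)^2+2\int(s-a)_+\psi^2\le C\Delta. \tag{8}$$

*(b) Fix $\delta>0$. Uniformly for $0\le g/g_c\le1-\delta$, we have $U\psi^2\ge(1-C\xi)(\mu_0-MgRs)$.*

*Proof.* (a) At fixed $N$, the left side of (8) is twice the GPE energy plus a constant. Take the trial density $c\,n_0^2/(n_0+\eta^2)$, where $c=1+O(\eta^2)$ fixes the norm. It differs from $n_0$ by $O(\eta^2)$ and vanishes for $s>a$. Its kinetic term is at most $c\,\eta^2\int|\nabla n_0|^2/(n_0+\eta^2)=O(\Delta)$.

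(b) Use $\mu_0$ as the energy unit, absorb $U$ into $\psi^2$, and put $n_0=1-(g/g_c)s\ge\delta$. The trial state $\sqrt{n_0}$ gives $\xi^2\int|\nabla\psi|^2+\int(\psi^2-n_0)^2\le C\xi^2$. Multiplying (1) by $\psi$ and integrating then gives $\mu=1+O(\xi)$.

At a minimum of $\psi/\sqrt{n_0}$ we have $\nabla^2\psi/\psi\ge\nabla^2\sqrt{n_0}/\sqrt{n_0}\ge-C$. By (1), $\psi^2\ge n_0-C\xi$ at that point. Hence $\psi^2/n_0\ge1-C\xi/\delta$ everywhere. ∎

## 4. Dynamics of small oscillations

A sudden small tilt of gravity excites the sector $m=1$, and a change of its strength excites the sector $m=0$. Table 1 lists the results for contact interactions.

**Table 1.** Results for contact interactions.

| Model | Full shell | Half shell |
|---|---|---|
| GPE in three dimensions | $\omega^2>mg/\bar r$ | $\omega^2>mg/\bar r$ |
| GPE on the sphere, $\xi\to0$ | $\omega_x^2$ stays above $g_c/R$ | $\omega_{m0}^2\to mg/R$ |
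| Hydrodynamics, any equation of state | product rule (12) | $\omega_{m0}^2=mg/R$ |
| Hydrodynamics, $1\le p<2$ | all frequencies fall with $g$ | all frequencies rise with $g$ |

### 4.1. Variations in the orientation of gravity

The key object is the stereographic coordinate $\zeta=\cot(\theta/2)\,e^{i\varphi}$. Away from the upper half-axis, both on the sphere and in three dimensions,

$$\nabla^2\zeta^m=0,\qquad \partial_\theta\zeta^m=-m\,\zeta^m/\sin\theta. \tag{9}$$

#### 4.1.1. The pendulum bound

We define the mean radius of a mode by $\bar r=\int r|uv|\big/\int|uv|$. On the sphere, $\bar r=R$.

**Theorem 1.** *In either setting of (1), for all $U\ge0$ and $g>0$, every Bogoliubov mode with $m\ge1$ satisfies*

$$\omega^2>mg/\bar r. \tag{10}$$

*Moreover, $\omega_x^2\le g/|\langle z\rangle|$, where $\langle z\rangle$ is the height of the centre of mass.*

*Proof.* From $L_-\psi=0$ and (9),

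$$L_-(\psi\zeta^m)=-\frac{\hbar^2}{M}\nabla\psi\cdot\nabla\zeta^m=W_-\,\psi\zeta^m,\qquad W_-=\frac{\hbar^2m\sigma}{Mr^2}.$$

By (4), $\langle u,L_-u\rangle\ge\int W_-u^2$. Equality would require $u\propto\psi|\zeta|^m$, which is not square integrable near the upper axis. The inequality is therefore strict.

Likewise, (4) and (7) give $\langle v,L_+v\rangle\ge\int W_+v^2$ with $W_+=Mgr/\sigma$. This holds for all $m\ge1$, since raising $m$ only increases the centrifugal term.

The unknown function $\sigma$ cancels in the product:

$$W_-W_+=\hbar^2mg/r.$$

By (2), both quadratic forms equal $\hbar\omega\int uv$. The Cauchy–Schwarz inequality then gives

$$\hbar\omega\int|uv|\ \ge\ \hbar\omega\int uv\ >\ \int\sqrt{W_-W_+}\,|uv|=\hbar\sqrt{mg}\int r^{-1/2}|uv|.$$

Jensen's inequality for $r^{-1/2}$ yields (10).

For the upper bound, which is of sum-rule type, take $u=\rho\psi$ and $v=\partial_\theta\psi$ in (3). Then

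$$\langle u,L_-u\rangle=\frac{\hbar^2}{2M}\int\psi^2|\nabla(x+iy)|^2\le\frac{\hbar^2N}{M}.$$

Lemma 1 gives $\langle v,L_+v\rangle=Mg\langle u,v\rangle$, and an integration by parts in $\theta$ gives $\langle u,v\rangle=N|\langle z\rangle|$. Inserting these in (3) proves the claim. ∎

A condensate with repulsive contact interactions therefore cannot slosh more slowly than a pendulum of length $\bar r$. No thin-shell or TF approximation is involved.

The bound can also be used to test simulations. The value of 15.8 Hz that [9] reports at 0.005 times the terrestrial gravity would require $\bar r>4.9\ \mu$m, although the trap radius there is $3\ \mu$m. We cannot account for this, so we compare only with the trends of [9].

#### 4.1.2. The half shell

**Theorem 2.** *Let $m\ge1$.*

*(a) For any open shell and any equation of state, $f=\zeta^m$ is the fundamental mode of (5) in the sector $m$, and $\omega_{m0}^2=mg/R$ exactly.*

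*(b) For the GPE on the sphere at fixed $g/g_c>1$, as $\xi\to0$,*

$$m<\omega_{m0}^2R/g\le m+C\xi^2\ln(1/\xi).$$

*Proof.* (a) The function $\zeta^m$ is smooth on the occupied cap. Since $\partial_\theta n=\sin\theta\,\partial_an$, (9) gives $-\nabla\cdot(n\nabla\zeta^m)=m(\partial_an)\zeta^m$. Its amplitude has no nodes, so it is the fundamental.

(b) The lower bound is theorem 1. In the units of lemma 2(a), $W_-=\eta^2m\sigma$ and $W_+=1/\sigma$, and the left side of (3) is $\eta^2\omega_{m0}^2R/g$.

Fix $a<a_1<a_2<1$. Let $\chi(s)$ be smooth, equal to 1 for $s\le a_1$ and to 0 for $s\ge a_2$. Take $u=\psi\chi|\zeta|^m$ and $v=\sigma u$. Since $\sigma\psi^2=-\frac12\partial_s\psi^2$, an integration by parts and (8) give

$$I:=\langle u,v\rangle=\frac12\int\psi^2\,\partial_s\big(\chi^2|\zeta|^{2m}\big)\ \longrightarrow\ \frac12\int_{s<a}|\zeta|^{2m}>0.$$

For these trial functions the boundary terms in (4) vanish. First,

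$$\langle u,L_-u\rangle=\eta^2\Big[mI+\frac12\int\psi^2|\zeta|^{2m}|\nabla\chi|^2\Big]=\eta^2\,[mI+O(\Delta)],$$

by the last term of (8). Second, $v=H\,\partial_\theta\psi$, where $H=\chi|\zeta|^{m-1}/(1-s)$. Hence

$$\langle v,L_+v\rangle=I+\frac{\eta^2}{2}\int(\partial_\theta\psi)^2\Big[|\nabla H|^2+\frac{(m^2-1)H^2}{\sin^2\theta}\Big].$$

The bracket is bounded, so the first term of (8) shows that this equals $I+O(\Delta)$. Equation (3) now gives $\omega_{m0}^2R/g\le m+O(\Delta)$. ∎

The pendulum law is thus exact in the TF limit even when the cloud covers almost the whole sphere. Its length is the radius of the shell, and not the distance from the centre to the centre of mass. The modes $\zeta^m$ are the spherical counterparts of Stringari's surface modes in a harmonic trap [11].

This mode also dominates the response to a tilt, unless the hole is small. Its share of $\langle x(t)\rangle$ is the normalized squared overlap of $\sin\theta$ and $|\zeta|$ with weight $\partial_an$. For $p=1$ the share is

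$$\frac{b^2}{2(1-2b/3)\,[-\ln(1-b)-b]},$$

which is 0.97 for a filled hemisphere.

#### 4.1.3. The full shell

In the coordinate $\tau=\ln\cot(\theta/2)$, equation (5) becomes

$$(nf')'-m^2nf=\lambda\,n'f, \tag{11}$$

where primes denote $d/d\tau$ and $n'<0$. This is Rayleigh's equation [14]. Let $n_{\rm t}$ and $n_{\rm b}$ be the densities at the top and at the bottom of the shell.

**Theorem 3.** *For a full shell with any smooth equation of state with $\partial_an>0$, and for each $m\ge1$,*

$$\prod_{k\ge0}\frac{\omega_{mk}^2-mg/R}{\omega_{mk}^2+mg/R}=\frac{n_{\rm t}}{n_{\rm b}}. \tag{12}$$

*Proof.* Multiplying (11) by a mode $f$ and integrating by parts gives

$$(\lambda-m)\int|n'|f^2\,d\tau=\int n\,(f'-mf)^2\,d\tau. \tag{13}$$

Since $e^{m\tau}$ is unbounded, all eigenvalues exceed $m$.

For general $\lambda$, let $f_-\sim e^{m\tau}$ as $\tau\to-\infty$ and $f_+\sim e^{-m\tau}$ as $\tau\to+\infty$ be solutions of (11). They exist because $n'$ decays exponentially. Their Wronskian $\mathcal W(\lambda)=n(f_-'f_+-f_-f_+')$ does not depend on $\tau$.

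Differentiating (11) in $\lambda$ and using Lagrange's identity gives $d\mathcal W/d\lambda=-\int|n'|f_-f_+\,d\tau$. The Green function is $f_-(\tau_<)f_+(\tau_>)/\mathcal W$. For $\lambda<\lambda_{m0}$ it defines a positive operator, whose trace is

$$-\frac{d\ln\mathcal W}{d\lambda}=\sum_k\frac1{\lambda_{mk}-\lambda}. \tag{14}$$

Two values of $\mathcal W$ are explicit. At $\lambda=m$ we have $f_-=e^{m\tau}$, and evaluating at $\tau\to+\infty$ gives $\mathcal W(m)=2mn_{\rm t}$. At $\lambda=-m$ we have $f_+=e^{-m\tau}$, and evaluating at $\tau\to-\infty$ gives $\mathcal W(-m)=2mn_{\rm b}$. Integrating (14) from $-m$ to $m$ proves (12). ∎

For given frequencies, the left side of (12) is strictly decreasing in $g$. One family of frequencies and one density ratio therefore determine $g/R$, with no calibration of the atom number or the scattering length.

### 4.2. Variations in the strength of gravity

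#### 4.2.1. The role of gravity for all modes

**Theorem 4.** *Consider (5) for a polytrope with $1\le p<2$ at fixed $N$. Every nonzero frequency $\omega_{mk}$ is strictly decreasing on $0\le g<g_c$ and strictly increasing on $g>g_c$. For $g>g_c$ and $k\ge1$, even $\omega_{mk}^2/g$ is strictly increasing. Finally, $\omega_x^2\to g_c/R$ as $g\to g_c$ from either side.*

*Proof for the full shell.* Put $\kappa=1/a\in[0,1)$, which increases with $g$. Equation (5) reads

$$-(1-\kappa s)\nabla^2f+p\kappa(1-s^2)\partial_sf=\Lambda f,\qquad \omega^2=\frac{\mu\Lambda}{pMR^2}.$$

Since $\mu$ does not increase with $g$, it suffices to show that $d\Lambda/d\kappa<0$ for $\kappa>0$.

Expand $f=\sum f_lY_l$ in normalized spherical harmonics of order $m$. With $c_l^2=(l^2-m^2)/(4l^2-1)$,

$$sY_l=c_{l+1}Y_{l+1}+c_lY_{l-1},\qquad (1-s^2)\partial_sY_l=-lc_{l+1}Y_{l+1}+(l+1)c_lY_{l-1}.$$

The coefficients with $l\ge l_0=\max(m,1)$ obey a closed recurrence:

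$$\Lambda f_l=l(l+1)f_l-\kappa\big[c_l(l-1)(l+p)f_{l-1}+c_{l+1}(l+2)(l+1-p)f_{l+1}\big].$$

We symmetrize it by setting $X_l=t_lf_l$, with $t_l^2/t_{l-1}^2=(l+1)(l-p)/[(l-1)(l+p)]$ for $l>l_0$. This gives

$$[l(l+1)-\Lambda]X_l=\kappa\,(\beta_lX_{l-1}+\beta_{l+1}X_{l+1}), \tag{15}$$

$$\beta_l^2=\frac{(l^2-1)\,Q_l}{4l^2-1},\qquad Q_l=(l^2-m^2)(l^2-p^2).$$

Here $\beta_{l_0}=0$, and $\beta_l>0$ for $l>l_0$.

The modes are smooth and depend analytically on $\kappa$, and $t_l$ behaves as a power of $l$. Thus $X_l$ decays faster than any power, which justifies the sums below. Normalizing $\sum X_l^2=1$, the Hellmann–Feynman formula gives

$$d\Lambda/d\kappa=-2S,\qquad S=\sum_l\beta_lX_{l-1}X_l.$$

To find the sign of $S$, multiply (15) by $X_{l-1}$ and subtract $X_l$ times the same equation at $l-1$:

$$2l\,X_{l-1}X_l=\kappa\big[\beta_l(X_{l-1}^2-X_l^2)+\beta_{l+1}X_{l-1}X_{l+1}-\beta_{l-1}X_{l-2}X_l\big].$$

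Multiplying by $\beta_l/l$ and summing over $l>l_0$ gives

$$\frac{2S}{\kappa}=\sum_{l\ge l_0}\Big(\frac{\beta_{l+1}^2}{l+1}-\frac{\beta_l^2}{l}\Big)X_l^2+\sum_{l>l_0}\frac{\beta_l\beta_{l+1}X_{l-1}X_{l+1}}{l(l+1)}.$$

Now use $2|\beta_l\beta_{l+1}X_{l-1}X_{l+1}|\le\beta_l^2X_{l-1}^2+\beta_{l+1}^2X_{l+1}^2$. For $l>l_0$, the coefficient of $X_l^2$ in the resulting lower bound is

$$\frac{(2l+3)\beta_{l+1}^2}{2(l+1)(l+2)}-\frac{(2l-1)\beta_l^2}{2l(l-1)}=\frac{l(l+1)}{2(2l+1)}\Big[\frac{Q_{l+1}}{(l+1)^2}-\frac{Q_l}{l^2}\Big].$$

This is positive, because $Q_l/l^2=(l^2-m^2)(1-p^2/l^2)$ is a product of positive increasing factors. For $l=l_0$ only the first term is present, and it is positive. Hence $S>0$.

*Proof for the half shell.* The modes with $k=0$ are covered by theorem 2(a), so let $k\ge1$. Put $s=-1+2bq$ with $0\le q\le1$, and $f=\zeta^mF(q)$. Equation (5) becomes linear in $b$:

$$(T_0-bT_1)F=\tfrac p2(\lambda-m)F,$$

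$$T_0=-q(1-q)\partial_q^2-[(m+1)(1-q)-pq]\,\partial_q,\qquad T_1=qT_0+(m-1)\,q(1-q)\,\partial_q.$$

Since $b$ decreases with $g$, it suffices to show that $d\lambda/db<0$.

Let $\nu=m+p$. The Jacobi polynomials $P_j={}_2F_1(-j,j+\nu;m+1;q)$ satisfy $T_0P_j=j(j+\nu)P_j$, together with the standard relations

$$qP_j=\alpha_j(P_j-P_{j+1})+\gamma_j(P_j-P_{j-1}),$$

$$q(1-q)P_j'=-j\alpha_j(P_j-P_{j+1})+(j+\nu)\gamma_j(P_j-P_{j-1}).$$

For $j\ge1$ the coefficients are

$$\alpha_j=\frac{(j+m+1)(j+\nu)}{(2j+\nu)(2j+\nu+1)},\qquad \gamma_j=\frac{j(j+p-1)}{(2j+\nu-1)(2j+\nu)}.$$

Therefore $T_1P_0=0$ and

$$T_1P_j=A_j(P_j-P_{j+1})+D_j(P_j-P_{j-1}),$$

where $A_j=j(j+p+1)\alpha_j$ and $D_j=(j+\nu)(j+m-1)\gamma_j$. All these coefficients are positive, except that $D_1=0$ when $m=0$.

Expand $F=\sum F_jP_j$. The coefficients with $j\ge1$ obey a closed recurrence. We symmetrize it by setting $X_j=t_jF_j$, with $t_{j+1}^2/t_j^2=D_{j+1}/A_j$. This rescaling does not depend on $b$. It leaves $T_0$ diagonal and turns $T_1$ into a symmetric matrix $\widetilde T_1$ with quadratic form

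$$\langle X,\widetilde T_1X\rangle=D_1X_1^2+\sum_{j\ge1}\big(\sqrt{A_j}\,X_j-\sqrt{D_{j+1}}\,X_{j+1}\big)^2\ \ge0. \tag{16}$$

Finite energy selects the regular solution at both endpoints, and the remaining finite singular point is $q=1/b>1$. Hence $F$ is analytic near $[0,1]$ and in $b$, and $X_j$ decays exponentially. The Hellmann–Feynman formula gives

$$\tfrac p2\,\frac{d\lambda}{db}=-\frac{\langle X,\widetilde T_1X\rangle}{\langle X,X\rangle}.$$

If (16) vanished, then $\widetilde T_1X=0$ and $X$ would be an eigenvector of $T_0$. It would have a single nonzero entry $X_j$, and (16) would equal $(A_j+D_j)X_j^2>0$, a contradiction. Thus $d\lambda/db<0$.

*Proof of the limit.* For $g>g_c$, the limit follows from theorem 2(a). For $g<g_c$, use (13) as a variational principle with $f=e^\tau F$. Let $F=1$ for $\tau<L$, and let $F$ fall linearly to zero at $\tau=2L$. At $a=1$ the weight $ne^{2\tau}\propto(1-s)^{p-1}(1+s)$ is bounded. Therefore $\limsup_{a\downarrow1}(\lambda_{10}-1)\le C/L$ for every large $L$. Since $\lambda_{10}>1$, it tends to 1. ∎

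#### 4.2.2. The dip in the Gross–Pitaevskii equation

The minimum of the sloshing frequency can now be located in the GPE itself.

**Theorem 5.** *For the GPE on the sphere, as $\xi\to0$,*

$$\frac{\min_g\omega_x(g)}{\omega_x(0)}\longrightarrow\frac1{\sqrt2},$$

*and every minimizing gravity satisfies $g/g_c\to1$.*

*Proof.* At $g=0$ the ground state is uniform, and (2) gives $\omega_x^2(0)=(2+\xi^2)g_c/R$. Define $\Omega(g)=\omega_x^2R/g_c$, and fix a small $\delta>0$.

Theorem 1 gives $\Omega(g)>g/g_c$ for all $g$. Theorem 2(b), applied at any fixed $g/g_c>1$, gives $\limsup_{\xi\to0}\min\Omega\le1$.

It remains to exclude $g/g_c\le1-\delta$. Since $L_+\ge2U\psi^2$, we have $L_+^{-1}\le(2U\psi^2)^{-1}$. Putting $u=\psi f$ in (3) gives

$$\omega_x^2\ \ge\ \min_f\frac{\int U\psi^2|\nabla f|^2}{M\int|f|^2},$$

with the minimum taken in the sector $m=1$. By lemma 2(b), the right side is at least $1-C\xi$ times the hydrodynamic $\omega_x^2$ for $p=1$. By theorem 4, the latter exceeds $g_c/R$ by a fixed factor on this range.

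Thus, for small $\xi$, $\Omega$ exceeds a constant greater than 1 whenever $|g/g_c-1|\ge\delta$. Elsewhere $\Omega>1-\delta$. Letting $\delta\to0$ proves both claims. ∎

#### 4.2.3. Vertical and horizontal oscillations

Reference [9] describes the two oscillations of a contact-interacting BEC as equivalent. In fact, they have the same frequency at only one nonzero gravity.

**Corollary.** *Under the assumptions of theorem 4, there is a unique $g_\times>g_c$ with $\omega_z=\omega_x$. We have $\omega_z<\omega_x$ for $0<g<g_\times$, $g\ne g_c$, and $\omega_z>\omega_x$ for $g>g_\times$. As $g\to\infty$, $\omega_z^2/\omega_x^2\to2+2/p$.*

*Proof.* For $\kappa<1$, the matrix in (15) has a simple discrete spectrum, because $\beta_l\sim l^2/2$. By continuity from $\kappa=0$, its ordered eigenvalues are those of the differential problem. The matrices for $m=0$ and $m=1$ have the same diagonal, and every nonzero $\beta_l$ is larger for $m=0$. Using the positive lowest eigenvector for $m=1$ as a trial vector gives $\omega_z<\omega_x$ in the full shell.

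In the half shell, $\omega_z^2/\omega_x^2=\lambda_{01}$, which increases strictly with $g$. Its Rayleigh quotient is

$$\frac{2\int_0^1q(1-bq)(1-q)^pF'^2\,dq}{p\int_0^1(1-q)^{p-1}F^2\,dq}.$$

As $b\to0$, $\lambda_{01}$ tends to the value given by $T_0$, namely $2+2/p>1$.

At $b=1$, take $F=(1-q)^{-p/2}\chi\big(L^{-1}\ln(1-q)\big)$, with $\chi$ smooth and compactly supported in $(-\infty,0)$. The quotient tends to $p/2$ as $L\to\infty$. Two such functions with disjoint supports, in the min–max principle, give $\limsup_{b\to1}\lambda_{01}\le p/2<1$. Hence there is exactly one crossing. ∎

### 4.3. Dipolar interactions

We finally take the local model of section 3.1, with $0<\epsilon_{\rm dd}<1$. In parts (a) and (b) the dipoles point along $z$, so that $G=1-\epsilon_{\rm dd}+3\epsilon_{\rm dd}s^2$.

**Theorem 6.**

*(a) At $g=0$, $\ \omega_x^2<2\mu/(pMR^2)<\omega_z^2$.*

*(b) If the cloud lies in the lower hemisphere, then $\omega_{m0}^2<mg/R$ for all $m\ge1$. As $b\to0$,*

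$$\omega_{m0}^2=\frac{mg}{R}\Big[1-\frac{12\,\epsilon_{\rm dd}\,b}{(1+2\epsilon_{\rm dd})(m+p+1)}+O(b^2)\Big].$$

*(c) Let $p=1$, with any angle between the dipoles and gravity. The shell opens at*

$$g_c(\epsilon_{\rm dd})=g_c(0)\,\frac{\sqrt{3\epsilon_{\rm dd}(1-\epsilon_{\rm dd})}}{\arctan\sqrt{3\epsilon_{\rm dd}/(1-\epsilon_{\rm dd})}}.$$

*Below this gravity, the lowest nonzero $\omega^2$ is concave and non-increasing in $g$.*

*Proof.* (a) At $g=0$, the quantity $\Lambda=pMR^2\omega^2/\mu$ is an eigenvalue of $-G\nabla\cdot(G^{-1}\nabla\,\cdot\,)$. This operator multiplies $\sin\theta\,e^{i\varphi}$ by $2-6\epsilon_{\rm dd}s^2/G$, and it multiplies $s$ by $2+6\epsilon_{\rm dd}(1-s^2)/G$. The sloshing mode has no node, and by parity the vertical mode has its only node at the equator. Pairing each mode with the corresponding function, with weight $1/G$, shows that $\Lambda$ is a positively weighted mean of the corresponding multiplier.

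(b) Equation (9) now gives

$$-\nabla\cdot(n\nabla\zeta^m)=m\Big[1+\frac{w\,\partial_sG}{pG}\Big](\partial_an)\,\zeta^m.$$

Pair this with the fundamental mode, whose amplitude $f_0$ is positive. Then $\lambda_{m0}/m$ is the mean of the bracket with the positive weight $(\partial_an)f_0|\zeta|^m$. In the lower hemisphere $\partial_sG<0$, so this mean is less than 1.

In the variable $q$, the problem depends analytically on $b$ near $b=0$. The normalized weight is proportional to $q^m(1-q)^{p-1}$, up to $O(b)$. Moreover,

$$w=2b(1-q),\qquad \partial_sG/G=-6\epsilon_{\rm dd}/(1+2\epsilon_{\rm dd})+O(b).$$

The mean of $1-q$ with this weight is $p/(m+p+1)$, which gives the expansion.

(c) The function $G$ is even under $\vec r\to-\vec r$, while the height $s$ along gravity is odd. In a full shell we therefore have $N\propto\mu\int G^{-1}$, so $\mu$ does not depend on $g$. The shell opens at $MgR=\mu$, and the angular mean of $1/G$ gives the stated formula. The lowest nonzero frequency satisfies

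$$MR^2\omega^2=\min_{\int f/G=0}\frac{\int(\mu-MgRs)\,G^{-1}|\nabla f|^2}{\int G^{-1}|f|^2}.$$

This is a minimum of affine functions of $g$, so it is concave. It is also even in $g$, by inversion, and hence non-increasing for $g\ge0$. ∎

These results agree with the trends seen in [9]: dipoles slow down the sloshing, make it slower than the vertical oscillation of a full shell, and delay the onset of the $\sqrt g$ law. By theorem 1, the sloshing below the pendulum frequency in part (b) cannot be produced by repulsive contact interactions in a spherical shell.

## 5. Summary and outlook

We have shown that the pendulum behaviour seen numerically in [9] comes from a sharp inequality, $\omega^2>mg/\bar r$. It holds for the GPE at every repulsive contact coupling and every shell thickness. On the sphere, all open shells attain it in the TF limit. In that limit the sloshing frequency has its minimum at the opening gravity, where it equals $1/\sqrt2$ times its zero-gravity value.

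In thin-shell hydrodynamics, the fall and rise with gravity holds for every mode, for both frozen and TF radial profiles. The pendulum law and the product rule determine $g/R$ on the two sides of the opening, independently of the atom number and the equation of state. Both properties are useful for the gravity sensor proposed in [9].

The results have limits. Theorems 3, 4 and 6 concern the thin-shell hydrodynamic model, which we have taken as given. The dipolar results also require $\epsilon_{\rm dd}<1$, so they do not cover the value 1.11 used in [9]. At that value the local coupling is negative near the equator, and the nonlocal part of the interaction must be kept. Extending the theory to that regime, and to the ellipsoidal traps of [8], remains open.
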